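\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\allowdisplaybreaks

\begin{document}
\title[Sharp ill-posedness for the shallow water equations]{The full range of ill-posedness for the 2D viscous shallow water equations in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove norm inflation for the 2D viscous shallow water equations in $\dot B^{2/p}_{p,r}(\RR^2)\times\dot B^{2/p-1}_{p,q}(\RR^2)$ for every $1\le p\le\infty$ and every $(r,q)\ne(1,1)$. This includes the space $\dot B^{1/2}_{4,1}\times\dot B^{-1/2}_{4,2}$ left open by Chen and Nie, and completes the classification of these critical spaces. The height inflates even in $\dot B^0_{\infty,\infty}$, starting from a flat surface if $q>1$. If $r>1$, the velocity can inflate in $\dot B^{-1}_{\infty,\infty}$. We also prove that, for a flat initial surface and $q\ge2$, the velocity cannot inflate in $\dot B^{-1/2}_{4,q}$ while the height stays between two positive constants. This corrects an earlier construction for $q>2$.
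\end{abstract}
\maketitle

\section{Introduction}
A viscous layer of shallow water with height $\rho>0$ and horizontal velocity $u=(u^1,u^2)$ is described by
\begin{equation}\label{sw}
\left\{\aligned
&\partial_t\rho+\Div(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\nu\Div(\rho\nabla u)+\rho\nabla\rho=0,
\endaligned\right.\qquad t>0,\ x\in\RR^2,
\end{equation}
where $\nu>0$ is the viscosity.

The Cauchy problem was treated in Sobolev spaces by Sundbye \cite{Su} and by Wang and Xu \cite{WX}, and at critical regularity by Chen, Miao and Zhang \cite{CMZ08}. Bresch and Desjardins \cite{BD} exploited an entropy built on the effective velocity $u+\nu\nabla\ln\rho$. Haspot \cite{Ha} used this velocity to construct global strong solutions in one dimension. Large radial solutions were recently shown to be globally regular by Huang, Meng and Zhang \cite{HMZ} and by Chen, Zhang and Zhu \cite{CZZ}.

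We normalize the viscosity and the height at infinity to $1$. In terms of $h=\rho-1$, the problem is
\begin{equation}\label{sw1}
\left\{\aligned
&\partial_th+\Div((1+h)u)=0,\\
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla h=\nabla\ln(1+h)\cdot\nabla u,\\
&(h,u)|_{t=0}=(h_0,u_0).
\endaligned\right.
\end{equation}
Its critical spaces are $\dot B^{2/p}_{p,r}\times\dot B^{2/p-1}_{p,q}$. The case $r=q=1$ is understood. Local well-posedness holds for $p<4$, see \cite{CMZ08,CMZ10} and the introduction of \cite{CN}. Norm inflation in the sense of Bourgain and Pavlovi\'c \cite{BP} was proved for $p>4$ by Li, Hong and Zhu \cite{LHZ}, and for $p=4$ by Chen and Nie \cite{CN}. The corresponding results for the barotropic Navier--Stokes equations are in \cite{CMZ15,IO}. More generally, \cite{CN} asserts inflation of the velocity for $p=4$, $r=1$ and $q\neq2$. The case $q=2$ is left open there, because the second iterate of the velocity is bounded.

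Here we prove ill-posedness in all the remaining critical spaces. We do not expand the solution in iterates. Instead we use an exact identity for radial solutions of the pressureless system, and restore the pressure by scaling.

A \emph{smooth solution} on $[0,T]$ means a solution with $\inf(1+h)>0$ and $(h,u)\in C([0,T];H^k)$ for all $k$. Recall that
\begin{equation}\label{emb}
\dot B^2_{1,r}\times\dot B^1_{1,q}\hookrightarrow
\dot B^{\frac2p}_{p,r}\times\dot B^{\frac2p-1}_{p,q}\hookrightarrow
\dot B^0_{\infty,\infty}\times\dot B^{-1}_{\infty,\infty},\qquad1\le p\le\infty.
\end{equation}
Our data are small in the first space, and our solutions become large in the last.

\begin{theorem}\label{thm1}
Let $1\le p,q,r\le\infty$ and $(r,q)\neq(1,1)$. Then \eqref{sw1} is ill-posed in $\dot B^{2/p}_{p,r}\times\dot B^{2/p-1}_{p,q}$. In fact, for every $\delta>0$ there are $h_0,u_0\in C_c^\infty(\RR^2)$ with
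\[
h_0\ge0,\qquad\|h_0\|_{\dot B^2_{1,r}}+\|u_0\|_{\dot B^1_{1,q}}\le\delta,
\]
and a time $0<t<\delta$, such that the smooth solution exists on $[0,t]$ and
\[
\|h(t)\|_{\dot B^0_{\infty,\infty}}>\frac1\delta.
\]
If $q>1$, one can take $h_0=0$.
\end{theorem}

\begin{remark}
Together with the results quoted above, this shows that for $1\le p<\infty$ the system is locally well-posed in $\dot B^{2/p}_{p,r}\times\dot B^{2/p-1}_{p,q}$ if and only if $p<4$ and $r=q=1$. In particular it is ill-posed in $\dot B^{1/2}_{4,1}\times\dot B^{-1/2}_{4,q}$ for every $q$, and in $\dot H^1\times L^2$.

The first approximation $-\int_0^t\Div e^{s\Delta}u_0\dd s$ of the height stays small in $\dot B^{2/p}_{p,q}$. The growth in Theorem \ref{thm1} is therefore a nonlinear effect, and no enlargement of the critical Besov space for $h$ removes it.
\end{remark}

When $r>1$, the velocity can inflate as well.

\begin{theorem}\label{thm2}
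Let $1<r\le\infty$. For every $\delta>0$ there are $h_0,u_0\in C_c^\infty(\RR^2)$ with
\[
1+h_0>0,\qquad\|h_0\|_{\dot B^2_{1,r}}+\|u_0\|_{\dot B^1_{1,1}}\le\delta,
\]
and a time $0<t<\delta$, such that the smooth solution of \eqref{sw1} exists on $[0,t]$ and
\[
\|u(t)\|_{\dot B^{-1}_{\infty,\infty}}>\frac1\delta.
\]
\end{theorem}

The data in Theorem \ref{thm2} come close to vacuum on a small set. Our last result shows that, for $h_0=0$, $p=4$ and $q\ge2$, the velocity cannot inflate unless the height degenerates. No symmetry is assumed.

\begin{theorem}\label{thm3}
Suppose that $2<p<4$ and $1\le q\le\infty$, or that $p=4$ and $2\le q\le\infty$. For every $K>1$ there are $\e_0,T_0,C>0$, depending only on $p$ and $K$, with the following property. If $(h,u)$ is a smooth solution of \eqref{sw1} on $[0,T]$, $T\le T_0$, and
\[
h_0=0,\qquad\|u_0\|_{\dot B^{2/p-1}_{p,\infty}}\le\e_0,\qquad
K^{-1}\le1+h\le K\ \text{ on }[0,T]\times\RR^2,
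\]
then
\[
\sup_{0\le t\le T}\|u(t)-e^{t\Delta}u_0\|_{\dot B^{2/p-1}_{p,q}}\le C\|u_0\|_{\dot B^{2/p-1}_{p,\infty}}.
\]
\end{theorem}

\begin{remark}
The range of $(p,q)$ is sharp: the inflating solutions of \cite{LHZ} for $p>4$, and of \cite[Section 3.1]{CN} for $p=4$, $q<2$, have $h_0=0$ and $h$ small in $L^\infty$.
\end{remark}

\begin{remark}
The solutions proposed in \cite[Section 3.2]{CN} for $q>2$ also have $h$ small in $L^\infty$, by \cite[Proposition 3.1]{CN}. By Theorem \ref{thm3}, their velocity does not inflate. The gap is in the lower bound for the term $I_1$ there. The factor $2e^{-s|\xi-\eta|^2}-1$ is negative at the final time, but not on the whole interval of integration. Indeed,
\[
\lambda\int_0^t(2e^{-s\lambda}-1)e^{-s\lambda}\dd s=e^{-t\lambda}(1-e^{-t\lambda}),
\]
and the sum of these numbers over $\lambda=4^k$ is bounded uniformly in $t$. Theorem \ref{thm1} recovers the ill-posedness for $q>2$, through the height.

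We do not know whether the velocity itself can inflate when $h_0=0$, $p=4$ and $q\ge2$. Theorem \ref{thm3} shows that $\|\ln(1+h)\|_{L^\infty_{t,x}}$ would have to tend to infinity along any such sequence of solutions.
\end{remark}

Inflation of a transported unknown for third index larger than $1$ was obtained for non-resistive MHD by Chen, Nie and Ye \cite{CNY}, using a low-high frequency interaction. The proof of Theorem \ref{thm3} draws on two known ideas. The first is to describe low frequencies by the momentum, as in \cite{GSY,CG}. The second is to sum local energies in an amalgam norm, as in \cite{BT}.

\section{Preliminaries}
We use the dyadic blocks $\dot\Delta_j$ and the homogeneous Besov spaces of \cite{BCD}, and write $B_z$ for the disc of radius $z$ centered at $0$. The map $(h,u)\mapsto(h(\lambda\cdot),\lambda u(\lambda\cdot))$ preserves the norms in \eqref{emb} if $\lambda\in2^{\ZZ}$, and preserves them up to uniform constants for all $\lambda>0$.

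\begin{lemma}[\cite{BCD}]\label{heat}
If $p>2$ and $\gamma=\frac12-\frac1p$, then $\|e^{t\Delta}f\|_{L^p}\le Ct^{-\gamma}\|f\|_{\dot B^{2/p-1}_{p,\infty}}$ for all $t>0$.
\end{lemma}

\begin{lemma}\label{bump}
Let $\Phi\in C_c^\infty(\RR^2)$. For $s\in\{1,2\}$, $1\le q\le\infty$ and every finite sequence $(c_k)$,
\begin{equation}\label{sum}
\Big\|\sum_kc_k2^{-k(2-s)}\Phi(2^{-k}\cdot)\Big\|_{\dot B^s_{1,q}}\le C_\Phi\|(c_k)\|_{\ell^q}.
\end{equation}
If moreover $\int\Phi=0$, then for all $f\in L^2$ and $\ell>0$,
\begin{equation}\label{test}
\Big|\int f(\ell x)\Phi(x)\dd x\Big|\le C_\Phi\|f\|_{\dot B^0_{\infty,\infty}}.
\end{equation}
\end{lemma}
\begin{proof}
We have
\[
2^{js}\big\|\dot\Delta_j\big(2^{-k(2-s)}\Phi(2^{-k}\cdot)\big)\big\|_{L^1}
=2^{(j+k)s}\|\dot\Delta_{j+k}\Phi\|_{L^1}\le C_\Phi2^{-|j+k|},
\]
so \eqref{sum} follows from Young's inequality. If $\int\Phi=0$, then $\|\dot\Delta_j\Phi\|_{L^1}\le C_\Phi2^{-|j|}$. Hence $\Phi\in\dot B^0_{1,1}$, and \eqref{test} follows by duality and scaling.
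\end{proof}

Throughout, $\rho=1+h=e^a$. For $0\le\kappa\le1$ we consider
\begin{equation}\label{Sk}
\left\{\aligned
&\partial_ta+u\cdot\nabla a+\Div u=0,\\
&\partial_tu+(u-\nabla a)\cdot\nabla u-\Delta u+\kappa\nabla e^a=0.
\endaligned\right.
\end{equation}
For $\kappa=1$ this is \eqref{sw1}. A pair $(a,u)$ solves \eqref{Sk} with $\kappa=\lambda^{-2}$ if and only if
\begin{equation}\label{scale}
\big(h(\lambda^2t,\lambda x),\ \lambda u(\lambda^2t,\lambda x)\big)
\end{equation}
solves \eqref{sw1}. The next lemma is standard, and its proof is recalled in the Appendix.

\begin{lemma}\label{local}
Let $(a_0,u_0)\in\bigcap_kH^k$. System \eqref{Sk} has a unique maximal smooth solution $(a^\kappa,u^\kappa)$ with these data. If its lifespan is finite, its $W^{1,\infty}$ norm is unbounded. If $(a^0,u^0)$ exists on $[0,T]$, then so does $(a^\kappa,u^\kappa)$ for small $\kappa$, and $(a^\kappa,u^\kappa)\to(a^0,u^0)$ in $C([0,T];H^3)$ as $\kappa\to0$.
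\end{lemma}

\section{Ill-Posedness}
We begin with two propositions. The first removes both the pressure and the restriction to short times. The second describes the radial pressureless flow.

\begin{proposition}\label{transfer}
Let $(a,u)$ be a smooth solution of \eqref{Sk} with $\kappa=0$ on $[0,T]$, and let $\delta>0$. For all large $\lambda\in2^{\ZZ}$, the solution $(h_\lambda,u_\lambda)$ of \eqref{sw1} with data $(h_0(\lambda\cdot),\lambda u_0(\lambda\cdot))$ is smooth up to the time $t_\lambda=\lambda^{-2}T<\delta$. As $\lambda\to\infty$,
\[
\|h_\lambda(t_\lambda)\|_{\dot B^0_{\infty,\infty}}\to\|h(T)\|_{\dot B^0_{\infty,\infty}},\qquad
\|u_\lambda(t_\lambda)\|_{\dot B^{-1}_{\infty,\infty}}\to\|u(T)\|_{\dot B^{-1}_{\infty,\infty}}.
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{local} with $\kappa=\lambda^{-2}$ and use \eqref{scale}, together with $L^\infty\hookrightarrow\dot B^0_{\infty,\infty}$ and $L^2\hookrightarrow\dot B^{-1}_{\infty,\infty}$.
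\end{proof}

The rescaling does not change the norms of the data. It therefore suffices to prove Theorems \ref{thm1} and \ref{thm2} for $\kappa=0$, at any time $T>0$.

We call $(a,u)$ \emph{radial} if $a$ depends only on $z=|x|$ and $u=w(z)x/|x|$. Radial scalar functions are identified with their profiles.

\begin{proposition}\label{radial}
Let $\kappa=0$ and let $(a_0,u_0)\in C_c^\infty$ be radial. The smooth solution of \eqref{Sk} is radial and global. The effective velocity $v=u+\nabla a$ satisfies
\begin{equation}\label{v}
\partial_tv+u\cdot\nabla v=0,
\end{equation}
and
\begin{gather}
\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty},\qquad
\|\nabla a(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+\|v_0\|_{L^\infty},\label{max}\\
\int_0^\infty\!\!\int\rho|\nabla u|^2\dd x\dd t\le\frac12\int\rho_0|u_0|^2\dd x.\label{energy}
\end{gather}
If $w_0\le0$, then $w\le0$ at all times.
\end{proposition}
\begin{proof}
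\textbf{First Step: Symmetry and Maximum Principle.}
The system is invariant under $O(2)$, so the solution is radial by uniqueness. With $D_t=\partial_t+u\cdot\nabla$ and summation over $j$,
\[
D_t\partial_ia=-\partial_i\Div u-\partial_iu^j\,\partial_ja,\qquad
D_tu^i=\Delta u^i+\partial_ja\,\partial_ju^i.
\]
A radial field has $\partial_iu^j=\partial_ju^i$, so the sum of these equations is \eqref{v}. Each component of $u$ is annihilated by
\begin{equation}\label{L}
\mathcal L=\partial_t+(2u-v)\cdot\nabla-\Delta.
\end{equation}
The maximum principle, applied to $e\cdot u$ for unit vectors $e$, and \eqref{v} give \eqref{max}. Since $u^1=0$ on $\{x_1=0\}$, the maximum principle for $u^1$ in $\{x_1>0\}$ gives the assertion on the sign of $w$.

\noindent\textbf{Second Step: Global Existence.}
The drift in \eqref{L} is bounded by a constant depending only on the data. By Duhamel's formula,
\[
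\|\nabla u(t)\|_{L^\infty}\le\|\nabla u_0\|_{L^\infty}+C\int_0^t(t-s)^{-\frac12}\|\nabla u(s)\|_{L^\infty}\dd s.
\]
Thus $\nabla u$ is bounded on bounded time intervals, and so is $a$, because $D_ta=-\Div u$. By \eqref{max} and Lemma \ref{local}, the solution is global. Testing $\rho D_tu=\Div(\rho\nabla u)$ with $u$ gives \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Fix $0\le\phi\in C_c^\infty((1,2))$ with $\int\phi=1$, and put
\begin{equation}\label{chi}
\chi(x)=\int_{|x|}^\infty\phi(y)\dd y.
\end{equation}
Then $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$, and $\chi=1$ on $B_1$. For $\e>0$ and $N\ge3$, set
\[
g(y)=\sum_{k=3}^N\frac\e k\,2^{-k}\phi(2^{-k}y),\qquad L=2^{N+1},\qquad A=\sum_{k=3}^N\frac\e k-1.
\]
The function $g$ is supported in $(8,L)$, and $\int g=A+1$. We take the radial data
\[
\begin{array}{lll}
h_0=0,&w_0=-\e\phi-g,&\text{if }q>1,\\[4pt]
h_0=\sum_{k=3}^N\frac\e k\chi(2^{-k}\cdot),\quad&w_0=-\e\phi,&\text{if }q=1,\ r>1.
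\end{array}
\]
In both cases $w_0\le0$, $\rho_0\ge1$, and $\rho_0$ equals a constant $\bar\rho\ge1$ on $B_8$. Moreover,
\begin{equation}\label{v0}
\rho_0w_0+\rho_0'=-(\e\bar\rho\phi+g).
\end{equation}
By \eqref{sum} and \eqref{v0},
\[
\|h_0\|_{\dot B^2_{1,r}}+\|u_0\|_{\dot B^1_{1,q}}+\|u_0\|_{L^\infty}+\|v_0\|_{L^\infty}\le C\e,
\]
with $C$ independent of $N$. Let $(a,u)$ be the solution given by Proposition \ref{radial}. Using \eqref{max}, we fix $\e$, independently of $N$, so that $C\e\le\delta$ and
\begin{equation}\label{harnack}
\sup_{B_4}\rho(t)\le2\inf_{B_4}\rho(t)\qquad\text{for all }t\ge0.
\end{equation}
Since $A\to\infty$ as $N\to\infty$, we may assume that $A\ge1$.

\smallskip
\noindent\emph{An identity for the height.}
Let $R(t,y)$ solve $\partial_tR=w(t,R)$ with $R(0,y)=y$, and put $\varrho(t,y)=\rho(t,R(t,y))$. The sign of $w$ and the conservation of mass give
\begin{equation}\label{mass}
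R\le y,\qquad\varrho\,R\,\partial_yR=\rho_0(y)\,y.
\end{equation}
By \eqref{v}, the value of $w+\partial_z\rho/\rho$ at $(t,R(t,y))$ is $(w_0+\rho_0'/\rho_0)(y)$. We multiply by $\varrho\,\partial_yR$ and use \eqref{v0} and \eqref{mass} to get
\[
\partial_y\varrho=-(\e\bar\rho\phi+g)\frac yR+\varrho\,|w(t,R)|\,\partial_yR.
\]
Hence, for $0\le y_1\le y_2\le L$,
\begin{equation}\label{identity}
\varrho(t,y_1)-\varrho(t,y_2)=\int_{y_1}^{y_2}(\e\bar\rho\phi+g)\frac yR\dd y-\int_{R(t,y_1)}^{R(t,y_2)}\rho|w|\dd z.
\end{equation}
Since $|\nabla u|^2=(\partial_zw)^2+w^2/z^2$, the Cauchy--Schwarz inequality and \eqref{mass} yield
\[
\Big(\int_0^{R(t,L)}\rho|w|\dd z\Big)^2\le\frac1{2\pi}\int\rho|\nabla u|^2\dd x\cdot\int_0^L\rho_0(y)\,y\dd y.
\]
By \eqref{energy}, there is a time $T>0$ at which the right-hand side is at most $1$. From now on all functions are evaluated at $T$, so the last integral in \eqref{identity} is at most $1$.

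\smallskip
\noindent\emph{Compression of the core.}
Take $y_1=y\le8$ and $y_2=L$ in \eqref{identity}. As $R\le y$ and $\varrho(L)>0$, we find that $\varrho\ge A$ on $[0,8]$. Therefore
\[
R(y)^2=2\int_0^y\frac{\bar\rho\,y'}{\varrho(y')}\dd y'\le\frac{\bar\rho}Ay^2,\qquad0\le y\le8.
\]
Inserting this improved bound in \eqref{identity} on the support of $\phi$ gives
\begin{equation}\label{drop}
\varrho(y_1)-\varrho(y_2)\ge\e\sqrt{A\bar\rho}-1\ge\e\sqrt A-1
\qquad\text{for }y_1\le1,\quad2\le y_2\le8.
\end{equation}

\smallskip
\noindent\emph{Estimate of $\|h(T)\|_{\dot B^0_{\infty,\infty}}$.}
We show that the drop \eqref{drop} takes place at a single scale. Let $\ell=R(1)\le1$. The disc $B_{R(y)}$ has mass $\pi\bar\rho y^2$ for $y\le8$. In particular, $B_\ell$ has mass $\pi\bar\rho$. If $3\ell\le z\le4\ell$, then by \eqref{harnack} the mass of $B_z$ lies between $\frac92\pi\bar\rho$ and $32\pi\bar\rho$. Thus $z=R(y)$ for some $y\in(2,8)$, and \eqref{drop} gives
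\[
h(T,x)-h(T,x')\ge\e\sqrt A-1\qquad\text{for }|x|\le\ell,\quad3\ell\le|x'|\le4\ell.
\]
Fix nonnegative functions $\Phi_1\in C_c^\infty(B_1)$ and $\Phi_2\in C_c^\infty(\{3<|x|<4\})$, each of integral $1$. By \eqref{test} with $\Phi=\Phi_1-\Phi_2$,
\[
\|h(T)\|_{\dot B^0_{\infty,\infty}}\ge c(\e\sqrt A-1),
\]
where $c>0$ is an absolute constant. This exceeds $1/\delta$ for large $N$, and Proposition \ref{transfer} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm2}}
We use the term $\nabla a\cdot\nabla u$ to dilate the velocity without reducing its amplitude.

\smallskip
\noindent\emph{The initial data.}
Fix a radial field $0\ne u_0\in C_c^\infty(B_1)$ with $\|u_0\|_{\dot B^1_{1,1}}\le\delta/2$. For $L\in2^{\ZZ}$ we have $\|u_0(\cdot/L)\|_{\dot B^{-1}_{\infty,\infty}}=L\|u_0\|_{\dot B^{-1}_{\infty,\infty}}$. We can therefore fix $L>1$ and $j\in\ZZ$ with
\begin{equation}\label{j}
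2^{-j}\big\|\dot\Delta_j\big(u_0(\cdot/L)\big)\big\|_{L^\infty}>\frac1\delta.
\end{equation}
Fix also a radial function $\alpha\in C_c^\infty$ equal to $-\frac12(\ln L)|x|^2$ on $B_L$. For $b\ge1$, $0<\mu<1$ and positive integers $n,N$, define
\[
\rho_0=\omega e^{b\alpha},\qquad\omega=1-\frac{1-\mu}N\sum_{k=n+1}^{n+N}\chi(2^{-k}\cdot),
\]
with $\chi$ as in \eqref{chi}. Then $\mu\le\omega\le1$, $\omega=\mu$ on $B_{2^n}$, and $|\nabla\omega|\le C2^{-n}$.

By \eqref{sum}, $\|\omega-1\|_{\dot B^2_{1,r}}\le CN^{1/r-1}$, and we fix $N$ so that this is at most $\delta/4$. Given $b$, we choose $\mu$ so that $\mu\|e^{b\alpha}-1\|_{\dot B^2_{1,r}}\le\delta/4$. We then choose $n$ so that $\operatorname{supp}\alpha\subset B_{2^n}$ and $|\nabla\ln\omega|\le1$. With these choices,
\[
h_0=(\omega-1)+\mu(e^{b\alpha}-1)\in C_c^\infty,\qquad\|h_0\|_{\dot B^2_{1,r}}\le\frac\delta2.
\]

\smallskip
\noindent\emph{Estimate of $\|u(1/b)\|_{\dot B^{-1}_{\infty,\infty}}$.}
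Let $(a,u)$ be given by Proposition \ref{radial}. The constants below do not depend on $b$. We have $|v_0-b\nabla\alpha|\le\|u_0\|_{L^\infty}+1$. Up to time $1/b$, a particle moves by at most $\|u_0\|_{L^\infty}/b$. Since $\nabla\alpha$ is Lipschitz, \eqref{v} implies
\[
\|v(t)-b\nabla\alpha\|_{L^\infty}\le C,\qquad0\le t\le1/b.
\]
On this time interval, $\bar u(t,x)=u_0(L^{-bt}x)$ is supported in $B_L$ and satisfies $\partial_t\bar u=b\nabla\alpha\cdot\nabla\bar u$. With $\mathcal L$ as in \eqref{L}, it follows that
\[
|\mathcal L\bar u|=|(2u-v+b\nabla\alpha)\cdot\nabla\bar u-\Delta\bar u|\le C.
\]
Since $\mathcal Lu=0$ and $\bar u(0)=u_0$, the maximum principle gives
\[
\|u(1/b)-u_0(\cdot/L)\|_{L^\infty}\le C/b.
\]
By \eqref{j}, $2^{-j}\|\dot\Delta_ju(1/b)\|_{L^\infty}>1/\delta$ for large $b$. Proposition \ref{transfer} completes the proof.\qed

\section{Boundedness of the Velocity}
Let $p,q,K$ be as in Theorem \ref{thm3}, and let $\gamma=\frac12-\frac1p\in(0,\frac14]$. Constants in this section depend only on $p$ and $K$, unless a subscript says otherwise. For $y\in\RR^2$, define
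\[
\theta_y(x)=e^{-|x-y|},\qquad N_y(f)=\Big(\int|f|^2\theta_y\dd x\Big)^{\frac12},\qquad[f]=\|N_y(f)\|_{L^p_y}.
\]
Then $|\nabla\theta_y|\le\theta_y$, and $[f]\le C\|f\|_{L^p}$ by Young's inequality.

In the next two propositions, $(a,u)$ is a smooth solution of \eqref{Sk} on $[0,1]$ such that
\begin{equation}\label{H}
h_0=0,\qquad K^{-1}\le\rho\le K,\qquad\sup_{0<t\le1}t^\gamma\|u(t)\|_{L^p}\le X\le1.
\end{equation}
We put $P=h+\frac12h^2$, so that $|P|\le C|h|$. The component $u^i$ solves the linear equation
\begin{equation}\label{lin}
\rho D_tf-\Div(\rho\nabla f)=\Div G
\end{equation}
with $G=-\kappa Pe_i$. This equation is uniformly parabolic with smooth bounded coefficients, and its solutions are understood in the energy class.

\begin{proposition}\label{linear}
Every solution of \eqref{lin} on a subinterval of $(0,1]$ satisfies
\begin{equation}\label{LE}
\frac{\mathrm d}{\mathrm dt}N_y(\sqrt\rho f)^2+cN_y(\nabla f)^2\le Ct^{-\frac13}N_y(f)^2+CN_y(G)^2.
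\end{equation}
Moreover, for $\frac14\le t_0\le\frac12$,
\begin{equation}\label{smooth}
\|u(1)\|_{L^p}\le C[u(t_0)]+C\kappa\sup_{0\le t\le1}[h(t)].
\end{equation}
\end{proposition}
\begin{proof}
\textbf{First Step: Local Energy.}
Testing \eqref{lin} with $f\theta_y$ and using the continuity equation, we get
\begin{multline*}
\frac12\frac{\mathrm d}{\mathrm dt}\int\rho f^2\theta_y+\int\rho|\nabla f|^2\theta_y\\
=\frac12\int\rho f^2u\cdot\nabla\theta_y-\int\rho f\nabla f\cdot\nabla\theta_y-\int G\cdot\nabla(f\theta_y).
\end{multline*}
The last two terms are handled by the Cauchy--Schwarz inequality. For the first, let $F=f\theta_y^{1/2}$, so that $\|\nabla F\|_{L^2}\le N_y(f)+N_y(\nabla f)$. By the Gagliardo--Nirenberg inequality, for any $\eta>0$,
\begin{align*}
\int|u|F^2\le\|u\|_{L^p}\|F\|_{L^{2p'}}^2
&\le C\|u\|_{L^p}\|F\|_{L^2}^{2/p'}\|\nabla F\|_{L^2}^{2/p}\\
&\le\eta\|\nabla F\|_{L^2}^2+C_\eta t^{-\gamma p'}\|F\|_{L^2}^2.
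\end{align*}
Since $\gamma p'=\frac{p-2}{2(p-1)}\le\frac13$, this proves \eqref{LE}.

\noindent\textbf{Second Step: Smoothing.}
Let $f$ solve \eqref{lin} on $[s,1]$ with $G=0$. By \eqref{LE},
\[
\sup_{[s,1]}N_y(f)^2+\int_s^1N_y(\nabla f)^2\dd t\le CN_y(f(s))^2.
\]
Fubini's theorem and the Gagliardo--Nirenberg inequality give
\[
\|f\|_{L^p}^p=c\int\|f\theta_y^{1/2}\|_{L^p}^p\dd y\le C\int N_y(f)^2\big(N_y(f)+N_y(\nabla f)\big)^{p-2}\dd y.
\]
The quantity $\int\rho|f|^p\dd x$ is nonincreasing. As $p-2\le2$, H\"older's inequality in time yields
\[
(1-s)\|f(1)\|_{L^p}^p\le C\int_s^1\|f\|_{L^p}^p\dd t\le C(1-s)^{1-\frac{p-2}2}[f(s)]^p,
\]
that is,
\begin{equation}\label{hom}
\|f(1)\|_{L^p}\le C(1-s)^{-\gamma}[f(s)].
\end{equation}

\noindent\textbf{Third Step: The Pressure.}
Let $G=-\kappa Pe_i$ and $t_k=1-2^{-k}(1-t_0)$. On $[t_0,1]$ write $u^i=f+\sum_{k\ge0}f_k$. Here $f$ solves the homogeneous equation with $f(t_0)=u^i(t_0)$, and $f_k$ solves \eqref{lin} with zero data and with $G\mathbf 1_{(t_k,t_{k+1})}$ in place of $G$. The series converges in $C([t_0,1];L^2)$ by the energy estimate. By \eqref{LE} and Minkowski's inequality,
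\[
[f_k(t_{k+1})]^2\le C\Big\|\int_{t_k}^{t_{k+1}}N_y(G)^2\dd t\Big\|_{L^{p/2}_y}\le C2^{-k}\kappa^2\sup_t[h(t)]^2.
\]
Now \eqref{hom} with $s=t_{k+1}$ gives $\|f_k(1)\|_{L^p}\le C2^{-k/p}\kappa\sup_t[h(t)]$. We sum over $k$ and apply \eqref{hom} to $f$ to obtain \eqref{smooth}.
\end{proof}

\begin{proposition}\label{key}
There is $\kappa_0\in(0,1]$ such that the following holds for $\kappa\le\kappa_0$. Let $\e=\|u_0\|_{\dot B^{2/p-1}_{p,\infty}}$. For every $0<\sigma\le1$,
\begin{equation}\label{improve}
\|u(1)\|_{L^p}\le C\e+\big(C\sigma^{2/p}+C_\sigma(X+\kappa)\big)X.
\end{equation}
In addition,
\begin{equation}\label{besov}
\|u(1)-e^\Delta u_0\|_{\dot B^{2/p-1}_{p,q}}\le C(X+\e).
\end{equation}
\end{proposition}
\begin{proof}
\textbf{First Step: Local Bounds.}
Define
\begin{gather*}
M(y)^2=\int_0^1t^{-\frac14}N_y(u)^2\dd t,\qquad H(y)=\sup_{[0,1]}N_y(h),\\
E(y)^2=\sup_{[0,1]}t^{\frac34}N_y(u)^2+\int_0^1t^{\frac34}N_y(\nabla u)^2\dd t.
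\end{gather*}
Since $\frac14+2\gamma<1$, Minkowski's inequality and \eqref{H} give $\|M\|_{L^p}\le CX$. Also $M(y)\le e^{|y-y'|/2}M(y')$ for all $y,y'$. Therefore
\begin{equation}\label{M}
\|M\|_{L^p}+\|M\|_{L^\infty}\le CX.
\end{equation}
We apply \eqref{LE} to the components of $u$, multiply by $t^{3/4}$ and integrate. This gives $E\le CM+C\kappa H$.

Next, $D_ta=-\Div u$ and $|a|\le\ln K$, so
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\rho a^2\theta_y
&=-2\int\rho a\,(\Div u)\,\theta_y+\int\rho a^2u\cdot\nabla\theta_y\\
&\le CN_y(\sqrt\rho a)\big(N_y(\nabla u)+N_y(u)\big).
\end{align*}
As $a(0)=0$ and $|h|\le C|a|$, we obtain
\begin{equation}\label{L1}
H(y)\le C\int_0^1\big(N_y(\nabla u)+N_y(u)\big)\dd t\le CE(y).
\end{equation}
If $\kappa_0$ is small enough, it follows that
\begin{equation}\label{EH}
E+H\le CM.
\end{equation}

\noindent\textbf{Second Step: The Momentum.}
The momentum $m=\rho u$ satisfies $m(0)=u_0$ and
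\[
\partial_tm-\Delta m=\Div(h\nabla u-\rho u\otimes u)-\Delta(hu)-\kappa\nabla P.
\]
Since $u=m-hu$, we have
\begin{equation}\label{dec}
u(t)=e^{t\Delta}u_0+Q(t)-\kappa\nabla\Lambda(t),
\end{equation}
where $\Lambda(t)=\int_0^te^{(t-s)\Delta}P\dd s$ and
\[
Q(t)=-(hu)(t)+\int_0^te^{(t-s)\Delta}\big(\Div(h\nabla u-\rho u\otimes u)-\Delta(hu)\big)\dd s.
\]
Let $J=e^{\sigma^2\Delta}$. For $k\le2$ and $0\le\tau\le1$, the kernel of $\nabla^kJe^{\tau\Delta}$ is bounded by $C_\sigma e^{-|x|}$. By \eqref{L1} and \eqref{EH}, for $\frac14\le t\le1$,
\begin{align*}
|JQ(t,y)|&\le C_\sigma H(y)\Big(N_y(u(t))+\int_0^1\big(N_y(\nabla u)+N_y(u)\big)\dd s\Big)\\
&\qquad+C_\sigma\int_0^1N_y(u)^2\dd s\\
&\le C_\sigma M(y)^2.
\end{align*}
In the same way, $|J\Lambda|+|\nabla J\Lambda|\le C_\sigma H\le C_\sigma M$. By \eqref{M}, for these times,
\begin{equation}\label{Q}
\|JQ(t)\|_{L^{p/2}\cap L^p}\le C_\sigma X^2,\qquad\|J\Lambda(t)\|_{W^{1,p}}\le C_\sigma X.
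\end{equation}

\noindent\textbf{Third Step: Proof of \eqref{improve}.}
For $\zeta\in\RR^2$ we have
\[
N_y(f(\cdot-\zeta))\le e^{|\zeta|/2}N_y(f),\qquad N_y(f(\cdot-\zeta)-f)\le|\zeta|e^{|\zeta|/2}N_y(\nabla f).
\]
Integration against the kernel of $J$ gives
\[
N_y(f-Jf)\le C\min\{N_y(f),\ \sigma N_y(\nabla f)\},
\]
with $C$ independent of $\sigma$. Hence
\[
\int_{1/4}^{1/2}[u-Ju]^p\dd t\le C\sigma^2\int E(y)^p\dd y\le C\sigma^2X^p.
\]
Choose $t_0\in[\frac14,\frac12]$ with $[(u-Ju)(t_0)]\le C\sigma^{2/p}X$. By \eqref{dec}, \eqref{Q} and Lemma \ref{heat},
\[
[Ju(t_0)]\le C\|Ju(t_0)\|_{L^p}\le C\e+C_\sigma(X+\kappa)X.
\]
Since $\sup_t[h(t)]\le\|H\|_{L^p}\le CX$, estimate \eqref{improve} follows from \eqref{smooth}.

\noindent\textbf{Fourth Step: Proof of \eqref{besov}.}
Take $\sigma=1$ and put $W=u(1)-e^\Delta u_0$. Then $\|W\|_{L^p}\le C(X+\e)$. As $\frac2p-1<0$, this controls the blocks with $j\ge0$.

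For $j<0$, write $W=(1-J)W-\kappa\nabla J\Lambda(1)+JQ(1)$. Bernstein's inequality and \eqref{Q} give
\[
2^{j(\frac2p-1)}\|\dot\Delta_jW\|_{L^p}\le C2^{\frac{2j}p}(X+\e)+C2^{j(\frac4p-1)}\|\dot\Delta_jJQ(1)\|_{L^{p/2}}.
\]
The first term is summable over $j<0$. If $p<4$, the second has $\ell^1$ norm at most $CX^2$. If $p=4$, it has $\ell^2$ norm at most $C\|JQ(1)\|_{L^2}\le CX^2$ by Plancherel's theorem. This proves \eqref{besov}.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Let $\e=\|u_0\|_{\dot B^{2/p-1}_{p,\infty}}$ and
\[
X(t)=\sup_{0<s\le t}s^\gamma\|u(s)\|_{L^p}.
\]
This function is continuous and tends to $0$ as $t\to0$. Suppose that $t\le\min\{T,\kappa_0\}$ and $X(t)\le1$. For $0<\tau\le t$, the pair
\begin{equation}\label{resc}
(s,x)\mapsto\big(a(\tau s,\sqrt\tau x),\ \sqrt\tau\,u(\tau s,\sqrt\tau x)\big)
\end{equation}
solves \eqref{Sk} on $[0,1]$ with $\kappa=\tau$, and satisfies \eqref{H} with $X=X(t)$. We apply \eqref{improve} and take the supremum over $\tau$:
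\[
X(t)\le C\e+\big(C\sigma^{2/p}+C_\sigma(X(t)+t)\big)X(t).
\]
Fix $\sigma$ with $C\sigma^{2/p}\le\frac14$. Then fix $X_0\in(0,1]$ and $T_0\in(0,\kappa_0]$ with $C_\sigma(X_0+T_0)\le\frac14$. For $t\le T\le T_0$, the inequality $X(t)\le X_0$ now implies $X(t)\le2C\e$. If $2C\e_0<X_0$, continuity gives $X(T)\le2C\e$.

Finally, we apply \eqref{besov} to \eqref{resc} and scale back. This yields
\[
\|u(\tau)-e^{\tau\Delta}u_0\|_{\dot B^{2/p-1}_{p,q}}\le C\e,\qquad0<\tau\le T,
\]
which is the assertion.\qed

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{local}]
Let $k\ge3$ and suppose that $\|(a,u)\|_{W^{1,\infty}}\le D$. The usual commutator, product and composition estimates give
\begin{gather*}
\|[\partial^\beta,u\cdot\nabla]a\|_{L^2}\le C_{k,D}\|(a,u)\|_{H^k},\qquad|\beta|\le k,\\
\|(u-\nabla a)\cdot\nabla u+\kappa\nabla e^a\|_{H^{k-1}}\le C_{k,D}\|(a,u)\|_{H^k}.
\end{gather*}
In the $H^k$ energy estimate for \eqref{Sk}, the term $\Div u$ and the nonlinearity of the second equation each produce one factor $\|u\|_{H^{k+1}}$. The viscosity absorbs it, and we get
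\[
\frac{\mathrm d}{\mathrm dt}\|(a,u)\|_{H^k}^2+\|\nabla u\|_{H^k}^2\le C_{k,D}\|(a,u)\|_{H^k}^2.
\]
Since $H^3\hookrightarrow W^{1,\infty}$, Friedrichs' approximation yields a smooth solution on an interval depending only on the $H^3$ norm of the data. The same inequality gives the continuation criterion.

Let $(a,u)$ and $(\bar a,\bar u)$ be solutions with the same data and with parameters $\kappa$ and $\bar\kappa$, the second being defined on $[0,T]$. Their difference $(\tilde a,\tilde u)$ satisfies
\begin{align*}
\partial_t\tilde a+u\cdot\nabla\tilde a&=-\tilde u\cdot\nabla\bar a-\Div\tilde u,\\
\partial_t\tilde u-\Delta\tilde u&=(\nabla\tilde a-\tilde u)\cdot\nabla u+(\nabla\bar a-\bar u)\cdot\nabla\tilde u-\kappa\nabla e^a+\bar\kappa\nabla e^{\bar a}.
\end{align*}
Put $Y=\|(\tilde a,\tilde u)\|_{H^3}^2$. We estimate the first right-hand side in $H^3$ and the second in the algebra $H^2$, and again absorb $\nabla\tilde u$. As long as $Y\le1$, this gives
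\[
Y'\le C\big(Y+|\kappa-\bar\kappa|^2\big),\qquad Y(0)=0,
\]
where $C$ depends only on $\sup_{[0,T]}\|(\bar a,\bar u)\|_{H^4}$. Taking $\kappa=\bar\kappa$ proves uniqueness. For $\bar\kappa=0$ and small $\kappa$, Gronwall's lemma and the continuation criterion show that $(a,u)$ exists on $[0,T]$ and that $Y\le e^{CT}\kappa^2$ there.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BP} J. Bourgain, N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008).
\bibitem{BT} Z. Bradshaw, T.-P. Tsai, Local energy solutions to the Navier--Stokes equations in Wiener amalgam spaces, \emph{SIAM J. Math. Anal.} 53 (2021).
\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003).
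\bibitem{CZZ} G.-Q. G. Chen, J. Zhang, S. Zhu, Global regular solutions of the degenerate compressible Navier--Stokes equations with large initial data of spherical symmetry, arXiv:2512.18545.
\bibitem{CMZ08} Q. Chen, C. Miao, Z. Zhang, On the well-posedness for the viscous shallow water equations, \emph{SIAM J. Math. Anal.} 40 (2008).
\bibitem{CMZ10} Q. Chen, C. Miao, Z. Zhang, Well-posedness in critical spaces for the compressible Navier--Stokes equations with density dependent viscosities, \emph{Rev. Mat. Iberoam.} 26 (2010).
\bibitem{CMZ15} Q. Chen, C. Miao, Z. Zhang, On the ill-posedness of the compressible Navier--Stokes equations in the critical Besov spaces, \emph{Rev. Mat. Iberoam.} 31 (2015).
\bibitem{CN} Q. Chen, Y. Nie, Ill-posedness issue for the 2D viscous shallow water equations in some critical Besov spaces, arXiv:2203.00309.
\bibitem{CNY} Q. Chen, Y. Nie, W. Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, arXiv:2404.14825.
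\bibitem{CG} R. Chen, Z. Guo, Heat-wave semigroup estimates and the compressible Navier--Stokes equations, arXiv:2611.22127.
\bibitem{GSY} Z. Guo, Z. Song, M. Yang, Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space, arXiv:2509.17005.
\bibitem{Ha} B. Haspot, Existence of global strong solution for the compressible Navier--Stokes equations with degenerate viscosity coefficients in 1D, arXiv:1411.5503.
\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.
\bibitem{IO} T. Iwabuchi, T. Ogawa, Ill-posedness for the compressible Navier--Stokes equations under barotropic condition in limiting Besov spaces, \emph{J. Math. Soc. Japan} 74 (2022).
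\bibitem{LHZ} J. Li, P. Hong, W. Zhu, Ill-posedness for the 2D viscous shallow water equations in the critical Besov spaces, arXiv:1712.09546.
\bibitem{Su} L. Sundbye, Global existence for the Cauchy problem for the viscous shallow water equations, \emph{Rocky Mountain J. Math.} 28 (1998).
\bibitem{WX} W. Wang, C.-J. Xu, The Cauchy problem for viscous shallow water equations, \emph{Rev. Mat. Iberoam.} 21 (2005).
\end{thebibliography}
\end{document}
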